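\documentclass[reprint,aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Certified Linear-Time QUBO Solver for Annealer Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a deterministic solver for Quadratic Unconstrained Binary Optimization (QUBO) that returns a solution together with a proven lower bound on the optimum. It targets the sparse quantum-annealer topologies on which the heuristic VeloxQ has been run with almost $10^8$ variables, but without a quality guarantee. On every Chimera, Pegasus, or Zephyr instance with $N$ spins, the solver certifies a relative gap $\eps$ in $O(\eps^{-1}N2^{\kappa/\eps})$ operations. For Chimera we obtain $\kappa=2$, against $\kappa=32$ for the best earlier scheme. For Pegasus and Zephyr we obtain $\kappa=40$ and $48$, which drop to $6$ and $10$ on the random instances used to benchmark VeloxQ. We also show that a worst-case running time $\mathrm{poly}(N)\,2^{o(1/\eps)}$ on any of these graphs would certify the Sherrington--Kirkpatrick ground-state energy, to any fixed relative accuracy, in subexponential time. No such algorithm is known, even after the recent refutation of the Exponential Time Hypothesis. Unless one exists, our dependence on $\eps$ is optimal up to the value of $\kappa$.
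\end{abstract}

\maketitle

\section{Introduction}

Heuristic solvers now handle optimization problems far larger than those for which an optimum can be verified. Physics-inspired methods such as simulated bifurcation~\cite{Goto} run well on parallel hardware, and VeloxQ~\cite{VeloxQ} has returned solutions on the Zephyr graph $Z_{1750}$, which has more than $9.8\times10^7$ variables. Their quality, however, is measured against other heuristics. For the largest Zephyr instances no reference is available, and Ref.~\cite{VeloxQ} makes no claim about quality.

Here we show that linear scaling and certified quality can be obtained together, and we determine what the certificate costs. Our solver cuts the lattice into strips, solves each strip exactly, and couples the strips through a mean field. A reaction term makes the iteration convergent and turns every step into a lower bound on the ground-state energy.

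We make three claims. First, on any graph, the solver closes the distance between its solution and its lower bound to essentially the weight of the cut couplers. This is half of what the usual deletion argument guarantees. Second, on the D-Wave topologies this gives a certified gap $\eps$ in time linear in $N$, with a Chimera exponent sixteen times smaller than the best one known. Third, the linear growth of the exponent in $1/\eps$ cannot be avoided in the worst case without a breakthrough for dense problems.

This is a theoretical paper. We report no experiments and claim no wall-clock advantage over VeloxQ. The improvement over it lies in the guarantee.

Sec.~\ref{sec:qubo} fixes the notation, and Sec.~\ref{sec:sota} reviews solvers with guarantees. Sec.~\ref{sec:method} describes our solver. Sec.~\ref{sec:dwave} treats instances native to D-Wave hardware. Sec.~\ref{sec:embedded} uses embedded all-to-all instances to prove the limitation on faster solvers. Sec.~\ref{sec:summary} lists the limitations and concludes. The longer derivations are in the appendices.

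\section{Quadratic Unconstrained Binary Optimization}
\label{sec:qubo}

A QUBO instance asks for the minimum of $Q(x)=\sum_{i\le j}Q_{ij}x_ix_j$ over $x\in\{0,1\}^N$. Substituting $x_i=(1+s_i)/2$ gives $Q(x)=\bar Q+H(s)$, where $\bar Q$ is the average of $Q$ and
\begin{equation}
H(s)=\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i,\qquad s\in\{\pm1\}^N .
\end{equation}
With the convention $Q_{ji}=Q_{ij}$, the coefficients are
\begin{equation}
J_{ij}=\frac{Q_{ij}}4,\qquad h_i=\frac{Q_{ii}}2+\sum_{j\ne i}J_{ij}.
\label{eq:conv}
\end{equation}
We write $E_0=\min_sH(s)$. Since $H$ averages to zero, $E_0<0$ unless $H$ vanishes identically, a case we exclude.

\section{State-of-the-Art QUBO Solvers}
\label{sec:sota}

Solvers with guarantees fall into three groups: exact methods, relaxations, and approximation schemes.

Exact dynamic programming takes time $2^{O(\sqrt N)}$ on annealer topologies. Following the refutation of the Exponential Time Hypothesis (ETH), general sparse instances with small integer couplings can be solved in time $2^{o(N)}$~\cite{Gaspers}. Neither approach scales linearly. Semidefinite relaxations give lower bounds that have been used to verify annealer output~\cite{Baccari}, but in polynomial time they are not known to reach a prescribed small gap.

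Approximation schemes follow Baker~\cite{Baker}: delete a light set of couplers and solve the remaining pieces exactly. Bansal, Bravyi, and Terhal~\cite{BBT} applied this to planar Ising models, and Jung and Shah~\cite{JungShah} to graphical models. The closest earlier result is that of Saket~\cite{Saket}, who reaches a gap $\eps$ on Chimera in time $O(N2^{32/\eps})$. The same method yields some scheme for Pegasus and Zephyr, but we know of no explicit bound for them.

Our iteration combines known ingredients. Mean-field coupling of clusters is used heuristically in large Ising machines~\cite{CMFT}. The diagonal term that makes the problem convex was introduced, for single variables, by Ravikumar and Lafferty~\cite{RL}. The update rule and its convergence analysis are those of the Frank--Wolfe method~\cite{FW,Jaggi}. We apply the diagonal term only across the cuts of a Baker decomposition.

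On the hardness side, Marx~\cite{Marx} used ETH to exclude exponents $(1/\eps)^{1-c}$ for several planar approximation schemes. Bounds with such polynomial slack can often be recovered from weaker hypotheses~\cite{SH}. Sharp bounds relied on stronger forms of ETH, and finding a replacement is listed as an open problem for geometric schemes~\cite{Bartlmae}. Sec.~\ref{sec:embedded} supplies one for annealer topologies.

\section{Methodology}
\label{sec:method}

\subsection{Quality metrics and certificates}

As in Ref.~\cite{VeloxQ}, the optimality gap of a state is
\begin{equation}
g(s)=\frac{H(s)-E_0}{|E_0|}.
\end{equation}
A \emph{certified gap} $\eps$ consists of a state $s$ and a number $B$ with
\begin{equation}
B\le E_0,\qquad H(s)-B\le\eps|E_0|.
\label{eq:cert}
\end{equation}
The number $B$ also grades other solvers. Any state $s'$ with $H(s')\le0$ satisfies $g(s')\le1-H(s')/B$, and this bound exceeds $g(s')$ by at most $\eps$.

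\subsection{Runtime accounting}

Each arithmetic operation or comparison counts as one step. All preprocessing is included. The hardware coordinates of the spins are part of the input, and missing qubits or couplers are represented by zero coefficients.

\subsection{The solver}

Fix any partition of the spins into clusters, and let $\partial$ be the set of couplers between different clusters. Let $H_{\rm in}$ be $H$ with these couplers removed, and put
\begin{equation}
W=\sum_{ij\in\partial}|J_{ij}|,\qquad D_i=\sum_{j:\,ij\in\partial}|J_{ij}| .
\end{equation}
For magnetizations $m\in[-1,1]^N$, define the convex quadratic form
\begin{align}
C(m)&=\sum_{ij\in\partial}\frac{|J_{ij}|}{2}\bigl(m_i+\sgn(J_{ij})\,m_j\bigr)^2\nonumber\\
&=\sum_{ij\in\partial}J_{ij}m_im_j+\frac12\sum_iD_im_i^2 .
\label{eq:C}
\end{align}
Its gradient is the field
\begin{equation}
f_i(m)=\sum_{j:\,ij\in\partial}J_{ij}m_j+D_im_i .
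\end{equation}
The first term is the ordinary mean field. The second opposes the magnetization of the spin itself, much like an Onsager reaction.

The solver starts from $m^0=0$ and repeats three steps for $t=0,\dots,T-1$.
\begin{enumerate}
\item Find a minimizer $s^t$ of $H_{\rm in}(s)+f(m^t)\cdot s$. This problem separates over the clusters.
\item Record $B_t=H_{\rm in}(s^t)+f(m^t)\cdot s^t-C(m^t)-W$.
\item Set $m^{t+1}=(1-\gamma_t)m^t+\gamma_ts^t$, with $\gamma_t=2/(t+2)$.
\end{enumerate}
It then rounds $m^T$ in a single pass. Each cluster in turn is put in its ground state in the ordinary mean field of the others, and its magnetizations are replaced by these spins. The output is the resulting state $s$ and $B=\max_tB_t$.

\begin{theorem}
\label{thm:solver}
For every instance, partition, and $T\ge1$, we have $B\le E_0$ and
\begin{align}
H(s)-B&\le\frac12\sum_iD_i\bigl[1-(m_i^T)^2\bigr]+\frac{32W}{T+2}\nonumber\\
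&\le\Bigl(1+\frac{32}{T+2}\Bigr)W .
\label{eq:solver}
\end{align}
Each cluster is solved $T+1$ times.
\end{theorem}

The proof is in Appendix~\ref{app:solver}. Deleting $\partial$ and solving the clusters once guarantees only an error $2W$. The first line of Eq.~\eqref{eq:solver} also shows that the certificate adapts to the instance: polarized boundary spins contribute nothing to the leading term.

\section{Guarantees on D-Wave topologies}
\label{sec:dwave}

\begin{theorem}
\label{thm:main}
Let $0<\eps<1$. For every instance on a Chimera, Pegasus, or Zephyr graph, with arbitrary couplings and fields, the solver returns a certified gap $\eps$ in
\begin{equation}
O\bigl(\eps^{-1}N\,2^{\kappa/\eps}\bigr)
\end{equation}
operations, with $\kappa=2$, $40$, and $48$, respectively. For QUBO instances whose diagonal and edge entries are independent and uniform on $[-1,1]$, one may take $\kappa=6$ on Pegasus and $\kappa=10$ on Zephyr, with probability tending to one as $N\to\infty$. The bound $B\le E_0$ holds always.
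\end{theorem}

The proof occupies this section. All three graphs are \emph{crossbars}~\cite{Pegasus,Zephyr}, described by two integers $(r,b)$:
\begin{itemize}
\item Every spin is a horizontal or vertical segment of $r$ consecutive points of $\mathbb Z^2$. Each point is covered by at most $b$ segments of each orientation.
\item \emph{Internal} couplers join perpendicular segments that share a point.
\item \emph{External} couplers join segments end to end along a line. They form disjoint paths, which we call wires.
\item \emph{Odd} couplers join overlapping segments of different wires on the same line.
\end{itemize}
Place each spin at the midpoint of its segment. Let $d_{ij}$ be the $\ell_1$ distance between the midpoints of $i$ and $j$, and define the weighted length of the instance,
\begin{equation}
\Lambda=\sum_{i<j}|J_{ij}|\,d_{ij}.
\end{equation}

For an integer $k\ge2$, cut the plane along the vertical lines with abscissae $\theta+k\mathbb Z$, where $\theta\in\{\frac14,\frac34,\dots,k-\frac14\}$. Midpoints have coordinates in $\frac12\mathbb Z$, so a coupler of horizontal extent $\Delta$ is cut for at most $2\Delta$ of these $2k$ offsets. Together with the horizontal analogues, we have $4k$ partitions into strips, whose cut weights sum to at most $2\Lambda$. The lightest can be found in $O(kN)$ steps and has
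\begin{equation}
W\le\frac{\Lambda}{2k}.
\end{equation}
Appendix~\ref{app:strip} solves all strips exactly, in arbitrary fields, in $O(N2^{bk})$ steps.

Suppose that $\Lambda\le\rho|E_0|$. Take $k=\lceil\rho/(2\eps)\rceil+1$ and $T=32k$. Theorem~\ref{thm:solver} gives
\begin{equation}
\frac{H(s)-B}{|E_0|}\le\frac{k+1}{k}\cdot\frac{\rho}{2k}\le\frac{\rho}{2(k-1)}\le\eps
\end{equation}
at a total cost $O(kN2^{bk})$. Hence
\begin{equation}
\kappa=b\rho/2,
\label{eq:kappa}
\end{equation}
and it remains to bound $\rho$. We use two trial states.

\begin{lemma}
\label{lem:trial}
(i) Let $F$ be a forest of couplers such that no other coupler joins two spins of the same tree. Then $\sum_{ij\in F}|J_{ij}|\le|E_0|$.

(ii) Let $U$ be a set of spins of one orientation. Give each $i\in U$ a set $N_i$ of perpendicular neighbors, with $N_i\cap N_j=\emptyset$ whenever $i,j\in U$ are coupled. Then
\[
\sum_{i\in U}\Bigl(\sum_{j\in N_i}J_{ij}^2\Bigr)^{1/2}\le\sqrt2\,|E_0| .
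\]
\end{lemma}

\begin{proof}
Any random state satisfies $E_0\le\E H(s)$.

For (i), satisfy every coupler of $F$. Then multiply each tree, including each isolated spin, by an independent uniform sign. All terms outside $F$ have mean zero.

For (ii), draw the spins outside $U$ independently and uniformly. For $i\in U$ set $s_i=-\sgn\sum_{j\in N_i}J_{ij}s_j$, breaking ties by independent coins. Every spin has mean zero, and coupled spins are independent except for the pairs $i\in U$, $j\in N_i$. Thus
\[
\E H(s)=-\sum_{i\in U}\E\Bigl|\sum_{j\in N_i}J_{ij}s_j\Bigr| .
\]
The claim follows from the sharp Khintchine inequality $\E|\sum_ja_js_j|\ge\|a\|_2/\sqrt2$~\cite{Szarek}.
\end{proof}

By part (i), the external couplers of each topology have total weight at most $|E_0|$.

\subsection{Chimera topology}

Here $(r,b)=(1,4)$ and there are no odd couplers. Internal couplers have length $0$ and external couplers have length $1$. Therefore $\rho=1$, an inequality already used in Ref.~\cite{Saket}, and $\kappa=2$.

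Of the factor $16$ gained over Ref.~\cite{Saket}, a factor $8$ comes from more economical cuts and dynamic programming. The last factor $2$ comes from Theorem~\ref{thm:solver}.

\subsection{Pegasus topology}

In the standard drawing, odd couplers pair adjacent lines. Merging each pair into one line gives $(r,b)=(6,2)$. Every line carries two wires, and an odd coupler joins two spins on the same segment. Odd couplers thus have length $0$. External couplers have length $6$ and contribute at most $6|E_0|$ to $\Lambda$.

The length of an internal coupler is the sum of the distances from the crossing point to the two midpoints. At a given spin, each of the distances $\frac12,\frac32,\frac52$ occurs for at most four neighbors, so their squares sum to at most $35$.

Let $U$ consist of one wire from each vertical line, and let $N_i$ contain all horizontal neighbors of $i$. Coupled members of $U$ cover disjoint sets of rows, so Lemma~\ref{lem:trial}(ii) applies. By Cauchy--Schwarz, the distances measured along the spins of $U$ contribute at most $\sqrt{70}\,|E_0|$. Four such sets, two per orientation, cover all spins. Hence $\rho=40>6+4\sqrt{70}$ suffices, and $\kappa=40$.

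\subsection{Zephyr topology}

Here $(r,b)=(2,8)$. The qubit with coordinates $(u,w,k,j,z)$ lies on line $w$ and covers the points $p$ and $p+1$, where $p=2z+j$. Among qubits with the same $(u,w,k)$, odd couplers join $p$ to $p+1$ and external couplers join $p$ to $p+2$. Internal and odd couplers have length $1$, and external couplers have length $2$.

External couplers contribute at most $2|E_0|$ to $\Lambda$. Odd couplers split into two matchings, so by Lemma~\ref{lem:trial}(i) they also contribute at most $2|E_0|$.

For the internal couplers, let $U$ be all vertical spins, and let $N_i$ be the at most eight horizontal spins through the first point of $i$. Coupled vertical spins start in different rows, so Lemma~\ref{lem:trial}(ii) applies. These couplers weigh at most $\sqrt8\cdot\sqrt2\,|E_0|=4|E_0|$. The same holds for the second point. Altogether $\rho=12$ and $\kappa=48$.

\subsection{Random benchmark instances}

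For uniform QUBO entries, Eq.~\eqref{eq:conv} gives $\E|J_{ij}|=1/8$. Away from the boundary, the total coupler length per spin is $18+6=24$ on Pegasus and $8+1+2=11$ on Zephyr. Thus $\Lambda/N$ converges in probability to $3$ and to $11/8$, respectively.

Consider the state $s_i=-\sgn h_i$. Given $J_{ij}$, the spins $s_i$ and $s_j$ are independent, and their conditional means are odd functions of $J_{ij}$. Hence $\E[J_{ij}s_is_j]=0$. The terms of $H(s)$ are bounded and have finite-range dependence, so $H(s)/N\to-\E|h|$ in probability, where $h$ is the field at a bulk spin.

At degree $d$, this field has variance $v=(1/4+d/16)/3$. A sum of independent centered uniform variables satisfies $\E|h|\ge\sqrt{2v/\pi}$~\cite{LO}. This gives $\E|h|>0.501$ for Pegasus ($d=15$) and $\E|h|>0.564$ for Zephyr ($d=20$). With probability tending to one, we may therefore take $\rho=6$ and $\rho=5/2$. Eq.~\eqref{eq:kappa} gives $\kappa=6$ and $\kappa=10$, which completes the proof of Theorem~\ref{thm:main}. \qed

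For this ensemble $\bar Q$ is of order $\sqrt N$, so the gaps in the QUBO and Ising forms agree asymptotically.

\section{Embedded all-to-all problems and optimality}
\label{sec:embedded}

We now ask whether the exponent can grow more slowly than $1/\eps$. The obstacle is another family benchmarked in Ref.~\cite{VeloxQ}: dense problems embedded on the lattice.

Let $A$ be a symmetric $n\times n$ matrix with zero diagonal, and define
\begin{gather}
H_A(\sigma)=\sum_{i<j}A_{ij}\sigma_i\sigma_j,\qquad E_A=\min_\sigma H_A(\sigma),\\
\omega(A)=\max_{x,y\in\{\pm1\}^n}x^TAy .
\end{gather}
In the Sherrington--Kirkpatrick (SK) model, the entries $A_{ij}$ with $i<j$ are independent centered Gaussians of variance $1/n$, and $|E_A|$ is of order $n$.

\begin{theorem}
\label{thm:lower}
Suppose that a deterministic algorithm finds a state with $g\le\eps$ in time $\mathrm{poly}(N)\,2^{\varphi(1/\eps)}$, for every $\eps$ and every zero-field instance on one of the three topologies. Fix $0<\delta<1$. Then each of the following tasks takes time $\mathrm{poly}(n)\,2^{\varphi(x)}$.

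(a) With $x=\Theta(n/\delta^2)$: compute a number $B_A$ that satisfies $B_A\le E_A$ for every $A$, and $B_A\ge E_A-3\delta n$ with probability tending to one in the SK model.

(b) With $x=\Theta(n\log^2n/\delta^2)$: compute a number $B_A$ that satisfies $E_A-6\delta\,\omega(A)\le B_A\le E_A$ for every $A$.
\end{theorem}

If $\varphi(x)=o(x)$, part (a) certifies the SK ground-state energy to any fixed relative accuracy in time $2^{o(n)}$. Bandeira, Kunisky, and Wein~\cite{BKW} give evidence that even improving on the spectral bound is hard in polynomial time. The published exact methods we know take exponential time, for example $2^{0.451n}$ for Branch-and-Bound~\cite{Montanaro}.

For a bipartite instance, $\omega(A)=2|E_A|$. If $\varphi(x)=o(x/\log^2x)$, part (b) therefore approximates the ground-state energy of \emph{every} dense bipartite Ising instance, to any fixed relative accuracy, in time $2^{o(n)}$.

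The algorithms that refute ETH are not known to achieve either task. Their exponent depends on the number of couplers, and a subexponential algorithm for dense Max-Cut remains open~\cite{Gaspers}.

\subsection{The embedding}

Keep one wire on every $r$-th line in each direction. Every kept spin then crosses exactly one kept perpendicular spin. A hardware graph with $N=O(n^2)$ spins thus contains an $n\times n$ array of coupled pairs $(x_{ij},y_{ij})$, with the $x$ spins linked along rows and the $y$ spins linked along columns.

We use the standard clique embedding~\cite{Choi}. Logical spin $i$ becomes the chain
\begin{equation}
y_{1i},\dots,y_{ii},x_{ii},\dots,x_{in},
\end{equation}
whose $n$ links have coupling $-\lambda_i<0$. For $i<j$, the pair $(x_{ij},y_{ij})$ receives the coupling $A_{ij}$. All other coefficients vanish. Call the result $H_{\rm emb}$, let $E_{\rm emb}$ be its minimum, and put $K=n\sum_i\lambda_i$. States with unbroken chains show that
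\begin{equation}
E_{\rm emb}+K\le E_A .
\label{eq:complete}
\end{equation}

For the reverse direction we must control chain breaks. Set $S_{ij}=y_{ji}$ for $j<i$ and $S_{ij}=x_{ij}$ for $j\ge i$, so that $S_{ij}$ is the spin of chain $i$ that meets chain $j$. Let $\sigma_i=S_{i1}$, and let $p_i$ be the number of sign changes in row $i$ of $S$. Chain $i$ has at least $p_i$ broken links, so
\begin{align}
H_{\rm emb}+K&\ge\Phi(S)+2\sum_i\lambda_ip_i,\label{eq:breaks}\\
\Phi(S)&=\sum_{i<j}A_{ij}S_{ij}S_{ji}.\nonumber
\end{align}
The following two bounds are proved in Appendix~\ref{app:breaks}.

\begin{lemma}
\label{lem:gauss}
In the SK model, with probability tending to one, every sign array $S$ satisfies
\[
\Phi(S)\ge H_A(\sigma)-14\sqrt{pn}-18p,\qquad p=\sum_ip_i .
\]
\end{lemma}

\begin{lemma}
\label{lem:worst}
Let $G$ be a positive diagonal matrix with $\|G^{-1/2}AG^{-1/2}\|\le1$. Put $\tau=\tr G$, $P=\sum_iG_{ii}p_i$, and $L=\lceil\log_2n\rceil$. Every sign array $S$ satisfies
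\[
\Phi(S)\ge H_A(\sigma)-L\sqrt{8P\tau}-4L^2P .
\]
\end{lemma}

With couplings of order one, Lemma~\ref{lem:gauss} says that a chain strength of order $\sqrt n$ preserves the SK energy up to a small relative error. This is the scaling observed empirically in Ref.~\cite{Venturelli}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Run the assumed algorithm on $H_{\rm emb}$ with some $\eps\le1/2$, and set
\begin{equation}
B_A=\frac{H_{\rm emb}(s)}{1-\eps}+K .
\end{equation}
Since $H_{\rm emb}(s)\le(1-\eps)E_{\rm emb}$, Eq.~\eqref{eq:complete} gives $B_A\le E_A$ for every $A$. Since $H_{\rm emb}(s)\ge E_{\rm emb}$, we also have
\begin{equation}
B_A\ge E_{\rm emb}+K-2\eps|E_{\rm emb}| .
\label{eq:BA}
\end{equation}
We will use $au-c\sqrt u\ge-c^2/(4a)$, valid for $a>0$ and $u\ge0$.

For (a), take every $\lambda_i$ equal to $\lambda=9+49/(2\delta)$. With probability tending to one, Eq.~\eqref{eq:breaks} and Lemma~\ref{lem:gauss} give
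\[
E_{\rm emb}+K\ge E_A+\min_{p\ge0}\Bigl(\frac{49p}{\delta}-14\sqrt{pn}\Bigr)=E_A-\delta n .
\]
Also $\sum_{i<j}|A_{ij}|\le n^2$ with probability tending to one, so $|E_{\rm emb}|\le(\lambda+1)n^2$. Choose $\eps=\delta/[(\lambda+1)n]$. Then Eq.~\eqref{eq:BA} yields $B_A\ge E_A-3\delta n$.

For (b), assume $A\ne0$. The semidefinite program $\min\{\tr G:-G\preceq A\preceq G\}$, over diagonal $G$, is dual to the vector relaxation of $\omega(A)$. By Grothendieck's inequality, its value is at most $1.79\,\omega(A)$~\cite{AlonNaor}. A matrix $G$ as in Lemma~\ref{lem:worst} with $\tau\le2\omega(A)$ can therefore be found in polynomial time.

Take $\lambda_i=\mu G_{ii}$ with $\mu=L^2(2+1/\delta)$. Eq.~\eqref{eq:breaks} and Lemma~\ref{lem:worst} give
\[
E_{\rm emb}+K\ge E_A+\min_{P\ge0}\Bigl(\frac{2L^2P}{\delta}-L\sqrt{8P\tau}\Bigr)=E_A-\delta\tau .
\]
Since $|A_{ij}|\le(G_{ii}+G_{jj})/2$, we have $|E_{\rm emb}|\le(\mu+1)n\tau$. Choose $\eps=\delta/[(\mu+1)n]$. Then Eq.~\eqref{eq:BA} yields $B_A\ge E_A-3\delta\tau\ge E_A-6\delta\,\omega(A)$. \qed

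\section{Overview, limitations, and summary}
\label{sec:summary}

\subsection{Overview and limitations}

Tab.~\ref{tab:summary} collects the guarantees.

\begin{table}[t]
\caption{The constant $\kappa$ in the running time. A dash means that we know of no earlier explicit bound. The rows for random instances hold with probability tending to one.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{llcc}
Topology & Instances & Earlier & This work\\
\hline
Chimera & all & $32$~\cite{Saket} & $2$\\
Pegasus & all & -- & $40$\\
Zephyr & all & -- & $48$\\
Pegasus & random QUBO & -- & $6$\\
Zephyr & random QUBO & -- & $10$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Four limitations should be stated. First, relative to earlier approximation schemes we improve the constant in the exponent, not its order. Second, the guaranteed cost is far too large for gaps below one percent, where heuristics are usually compared. The certificate may be much tighter than its worst-case bound, but we have not measured this. Third, the reductions in Theorem~\ref{thm:lower} are unconditional, but the resulting optimality rests on the unproved exponential hardness of the dense tasks. That assumption is stronger than what Ref.~\cite{BKW} establishes. Fourth, the optimality concerns worst-case instances and says nothing about random native ones.

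\subsection{Summary}

On annealer topologies, a certificate of quality is compatible with linear scaling in the number of variables. A mean-field iteration over exactly solved strips certifies any gap $\eps$ on every Chimera, Pegasus, and Zephyr instance, including the families on which VeloxQ was benchmarked. On Chimera its exponent is sixteen times smaller than the previous best. Embedded all-to-all problems explain the remaining cost: a worst-case exponent $o(1/\eps)$ would give a subexponential certificate for the SK model.

\appendix

\section{Convergence and rounding}
\label{app:solver}

We prove Theorem~\ref{thm:solver}.

\textbf{Lower bound.} Since $\sum_iD_i=2W$, Eq.~\eqref{eq:C} gives $H(s)=H_{\rm in}(s)+C(s)-W$ for every spin state. The form $C$ is convex and $f(m)\cdot m=2C(m)$, so
\[
C(s)\ge f(m)\cdot s-C(m).
\]
Taking $m=m^t$ and minimizing over $s$ gives $E_0\ge B_t$.

\textbf{Convergence.} Set $e^0=0$ and $e^{t+1}=(1-\gamma_t)e^t+\gamma_tH_{\rm in}(s^t)$, and define
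\[
F_t=e^t+C(m^t)-W .
\]
Expanding the quadratic form along $s^t-m^t$ gives
\[
F_{t+1}=(1-\gamma_t)F_t+\gamma_tB_t+\gamma_t^2\,C(s^t-m^t).
\]
The entries of $s^t-m^t$ have modulus at most $2$, so $C(s^t-m^t)\le8W$.

Let $R_t=F_t-\max_{u<t}B_u$. Since $\gamma_0=1$, we have $R_1\le8W$. For $t\ge1$,
\[
R_{t+1}\le(1-\gamma_t)R_t+8W\gamma_t^2 .
\]
If $R_t\le32W/(t+2)$, the right side is at most
\[
\frac{32W(t+1)}{(t+2)^2}\le\frac{32W}{t+3}.
\]
By induction, $F_T-B\le32W/(T+2)$.

\textbf{Rounding.} The pair $(e^T,m^T)$ is the mean of $(H_{\rm in}(s),s)$ under a mixture of the states $s^t$. Replace this mixture by the product of its cluster marginals. This preserves $e^T$ and $m^T$, because $H_{\rm in}$ is a sum over clusters. Under the product distribution,
\begin{align*}
\E H&=e^T+\sum_{ij\in\partial}J_{ij}m_i^Tm_j^T\\
&=F_T+\frac12\sum_iD_i\bigl[1-(m_i^T)^2\bigr].
\end{align*}
This mean is linear in the distribution of any single cluster. It is minimized by the ground state of that cluster in the mean field of the others, so no rounding step increases it. After the pass, the distribution is concentrated on the output $s$. Combining the last two bounds proves Eq.~\eqref{eq:solver}. \qed

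\section{Exact solution of a strip}
\label{app:strip}

Consider a vertical strip. Its vertical spins lie on at most $k$ columns. Sweep the points of $\mathbb Z^2$ row by row, from left to right. A spin becomes active at its first point. It is removed just after the sweep passes the point one step beyond its last point.

Any two coupled spins are active together at some moment. Perpendicular spins are both active at their common point. Parallel spins are both active at the later of their first points, since these differ by at most $r$.

Suppose the sweep is at $(x,y)$. Active vertical spins in a column to the left cover row $y$, and those in a column to the right cover row $y-1$. Each such column contributes at most $b$ spins, and column $x$ contributes at most $2b$. Active horizontal spins cover $(x-1,y)$ or $(x,y)$, so there are at most $2b$ of them. At most $bk+3b$ spins are therefore active.

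Store the best partial energy for each assignment of the active spins. Activating a spin adds its field and its couplings to the active spins. Removing a spin minimizes over its value and records the choice for backtracking. Both operations cost $O(2^{bk+3b})$ steps, and each occurs once per spin. As $b$ is fixed, all strips together cost $O(N2^{bk})$. Horizontal strips are treated in the same way.

\section{Energy gained by breaking chains}
\label{app:breaks}

Let $L=\lceil\log_2n\rceil$. At level $\ell=0,\dots,L$, split the positions $1,\dots,2^L$ into consecutive blocks of length $2^{L-\ell}<2n2^{-\ell}$. The first proof below is a chaining argument. The second adapts the dyadic decomposition of Rademacher and Menshov.

\textbf{Proof of Lemma~\ref{lem:gauss}.} The case $p=0$ is immediate, so fix $p\ge1$. Let $S^\ell$ be obtained from $S$ by replacing each entry with the first entry of its level-$\ell$ block in the same row. Then $S^L=S$ and $\Phi(S^0)=H_A(\sigma)$. Moreover, $S^\ell$ determines $S^{\ell-1}$.

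The array $S^\ell$ is specified by its first column and by at most $p$ sign changes, located among at most $n2^\ell$ block boundaries. The number of possibilities is at most
\[
2^n\sum_{q\le p}\binom{n2^\ell}{q}\le2^n2^{\ell p}(1+2^{-\ell})^{n2^\ell}\le(2e)^n2^{\ell p}.
\]

The arrays $S^\ell$ and $S^{\ell-1}$ differ only on the second halves of those level-$(\ell-1)$ blocks that contain a sign change. They thus differ in at most $2pn2^{-\ell}$ entries. Each entry appears in at most one product $S_{ij}S_{ji}$ of $\Phi$, and a product that changes does so by $2$. For a fixed $S^\ell$, the difference $\Phi(S^{\ell-1})-\Phi(S^\ell)$ is therefore a centered Gaussian of variance at most $8p2^{-\ell}$. It exceeds
\[
u_\ell=4\sqrt{p\,2^{-\ell}(2n+\ell p)}
\]
with probability at most $e^{-2n-\ell p}$.

Take a union bound over the arrays, the $L$ levels, and the at most $n^2$ values of $p$. The total failure probability is at most $n^2L(2/e)^n$, which tends to zero. Outside this event,
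\begin{align*}
H_A(\sigma)-\Phi(S)&\le\sum_{\ell\ge1}u_\ell\\
&\le4\sqrt{2pn}\sum_{\ell\ge1}2^{-\ell/2}+4p\sum_{\ell\ge1}\sqrt\ell\,2^{-\ell/2}.
\end{align*}
The first sum equals $1+\sqrt2$. Since $\sum_\ell\ell\,2^{-\ell/2}=4+3\sqrt2$, Cauchy--Schwarz bounds the second by $4.5$. The right side is at most $14\sqrt{pn}+18p$. \qed

\textbf{Proof of Lemma~\ref{lem:worst}.} Applying the norm condition to each coordinate and then using Cauchy--Schwarz shows that any vectors $a_i,c_j$ satisfy
\begin{equation}
\Bigl|\sum_{i,j}A_{ij}\langle a_i,c_j\rangle\Bigr|^2\le\sum_iG_{ii}\|a_i\|^2\,\sum_jG_{jj}\|c_j\|^2 .
\label{eq:vec}
\end{equation}

Write $S_{ij}=\sigma_i+\Delta_{ij}$. Row $i$ of $\Delta$ vanishes outside at most $p_i$ disjoint intervals, on which it equals $-2\sigma_i$. None of these intervals contains position $1$, so each is a disjoint union of at most $2L$ blocks of levels $1,\dots,L$.

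Consider vectors indexed by the blocks of these levels. Let $u_i$ equal $-2\sigma_i$ on the blocks used for row $i$ and zero elsewhere. Let $v_j$ be the indicator of the $L$ blocks that contain $j$. Then
\[
\Delta_{ij}=\langle u_i,v_j\rangle,\qquad\|u_i\|^2\le8Lp_i,\qquad\|v_j\|^2=L .
\]
Since $A$ is symmetric with zero diagonal,
\[
\Phi(S)=H_A(\sigma)+\sum_{i,j}A_{ij}\Delta_{ij}\sigma_j+\frac12\sum_{i,j}A_{ij}\Delta_{ij}\Delta_{ji}.
\]
For the first sum, apply Eq.~\eqref{eq:vec} with $a_i=u_i$ and $c_j=\sigma_jv_j$. Its modulus is at most $L\sqrt{8P\tau}$. For the second sum, take $a_i=u_i\otimes v_i$ and $c_j=v_j\otimes u_j$. Its modulus is at most $8L^2P$. This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{Goto} H. Goto, K. Tatsumura, and A. R. Dixon, Sci. Adv. \textbf{5}, eaav2372 (2019).
\bibitem{VeloxQ} J. Paw\l{}owski, J. Tuziemski, P. Tarasiuk, H. Louzada, R. Adamski, K. Hendzel, \L{}. Pawela, and B. Gardas, VeloxQ: A fast and efficient QUBO solver, arXiv:2501.19221.
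\bibitem{Gaspers} S. Gaspers, A refutation of \#ETH via Ring CSPs, and its algorithmic consequences, arXiv:2612.34699. This work builds on the October 2026 preprints of OpenAI and Anthropic.
\bibitem{Baccari} F. Baccari, C. Gogolin, P. Wittek, and A. Ac\'in, Verifying the output of quantum optimizers with ground-state energy lower bounds, arXiv:1808.01275.
\bibitem{Baker} B. S. Baker, J. ACM \textbf{41}, 153 (1994).
\bibitem{BBT} N. Bansal, S. Bravyi, and B. M. Terhal, Quantum Inf. Comput. \textbf{9}, 701 (2009).
\bibitem{JungShah} K. Jung and D. Shah, Local approximate inference algorithms, arXiv:cs/0610111.
\bibitem{Saket} R. Saket, A PTAS for the classical Ising spin glass problem on the Chimera graph structure, arXiv:1306.6943.
\bibitem{CMFT} X. Zhang, S. Chowdhury, S. Niazi, C. Z. Pratt, N. A. Aadit, and K. Y. Camsari, Extreme-scale Ising machines with cluster mean-field theory, arXiv:2609.22645.
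\bibitem{RL} P. Ravikumar and J. Lafferty, Quadratic programming relaxations for metric labeling and Markov random field MAP estimation, in \emph{Proc. ICML} (2006).
\bibitem{FW} M. Frank and P. Wolfe, Nav. Res. Logist. Q. \textbf{3}, 95 (1956).
\bibitem{Jaggi} M. Jaggi, Revisiting Frank--Wolfe: Projection-free sparse convex optimization, in \emph{Proc. ICML} (2013).
\bibitem{Marx} D. Marx, On the optimality of planar and geometric approximation schemes, in \emph{Proc. FOCS} (2007).
\bibitem{SH} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch, ETH is dead, long live SH, arXiv:2611.02650.
\bibitem{Bartlmae} S. Bartlmae, Inapproximability of Euclidean Steiner tree, arXiv:2611.24611.
\bibitem{Pegasus} K. Boothby, P. Bunyk, J. Raymond, and A. Roy, Next-generation topology of D-Wave quantum processors, arXiv:2003.00133.
\bibitem{Zephyr} K. Boothby, A. D. King, and J. Raymond, Zephyr topology of D-Wave quantum processors, D-Wave technical report (2021).
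\bibitem{Szarek} S. J. Szarek, Studia Math. \textbf{58}, 197 (1976).
\bibitem{LO} R. Lata\l{}a and K. Oleszkiewicz, Colloq. Math. \textbf{68}, 197 (1995).
\bibitem{BKW} A. S. Bandeira, D. Kunisky, and A. S. Wein, Computational hardness of certifying bounds on constrained PCA problems, arXiv:1902.07324.
\bibitem{Montanaro} A. Montanaro, Quantum speedup of branch-and-bound algorithms, arXiv:1906.10375.
\bibitem{Choi} V. Choi, Quantum Inf. Process. \textbf{10}, 343 (2011).
\bibitem{Venturelli} D. Venturelli \emph{et al.}, Phys. Rev. X \textbf{5}, 031040 (2015).
\bibitem{AlonNaor} N. Alon and A. Naor, SIAM J. Comput. \textbf{35}, 787 (2006).
\end{thebibliography}

\end{document}
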